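\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Titchmarsh--Weyl formula for Jacobi matrices in the critical case:\\
optimal conditions on the perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a perturbation of an unbounded Jacobi matrix in the
critical (Jordan box) case can be if the spectral density is still to be given,
almost everywhere, by the pointwise asymptotics of the orthogonal polynomials.
The answer is a square summability condition, which is necessary and sufficient
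for every majorant of the perturbation. The explicit product form of the
asymptotics requires one more logarithm, and this logarithm is also sharp.
\end{abstract}

\section{Introduction}

In \cite{NS} S. Naboko and S. Simonov expressed the spectral density of the
Jacobi matrix $\mathcal J$ with the entries
\begin{equation}\label{entries}
 a_n=n^\alpha+p_n>0,\qquad b_n=-2n^\alpha+q_n,\qquad \alpha\in(0,1),
\end{equation}
through the asymptotics of its orthogonal polynomials $P_n$. Their
\emph{Titchmarsh--Weyl formula} holds on the negative half-line, provided that
\begin{equation}\label{l1}
 \{n^{-\alpha/2}(|p_n|+|q_n|)\}_{n=1}^\infty\in l^1 .
\end{equation}
It develops the results of \cite{JNS} and is the counterpart, in the
\emph{critical case}, of the formula of Aptekarev and Geronimo \cite{AG}.
Later work enlarged the supply of unperturbed matrices. Yafaev \cite{Y} treated
arbitrary power growth, and \'Swiderski and Trojan \cite{ST1,ST2,ST3} treated
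periodically modulated entries under conditions of bounded variation, together
with their weighted $l^1$ perturbations. These proofs end with a Levinson-type
theorem or a Volterra equation, and so they need a summable remainder. Our
purpose is to find the condition which should stand in the place of \eqref{l1}.

Put $t_n=\sum_{l=1}^n l^{-\alpha/2}$, $p_0=0$, and
\begin{equation}\label{eps}
 \varepsilon_n=\frac1{n^{\alpha/2}}\Big(|q_n+p_n+p_{n-1}|+\frac{|p_n|}{a_n}\Big),
 \qquad
 \langle\varepsilon\rangle_j=\sum_{n:\ j\le t_n<j+1}\varepsilon_n .
\end{equation}
The condition \eqref{l1} implies $\sum_j\langle\varepsilon\rangle_j<\infty$.
We assume only that
\begin{equation}\label{l2}
 \sum_j\langle\varepsilon\rangle_j^2<\infty ,
\end{equation}
and prove that for almost all $\lambda<0$ the spectral density $\rho'(\lambda)$
is positive and
\begin{equation}\label{TW}
 P_n(\lambda)=\frac{\sin\phi_n(\lambda)+o(1)}
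 {\sqrt{\pi\rho'(\lambda)}\,(-\lambda)^{1/4}\,n^{\alpha/4}},\qquad n\to\infty .
\end{equation}
No averaging in $n$ and no passage to a subsequence is involved. The result
cannot be improved: every majorant which violates \eqref{l2} dominates a diagonal
perturbation destroying the absolutely continuous spectrum on $(-\infty,0)$.
For example, if $p_n,q_n=O(n^{-\gamma})$, then \eqref{l1} asks for
$\gamma>1-\frac\alpha2$, while the true range is $\gamma>\frac12-\frac\alpha4$.

The phase $\phi_n$ is given, as in \cite{NS}, by an explicit product, up to an
error which tends to zero in measure. We show that the error can be dropped
almost everywhere if $\sum_j\langle\varepsilon\rangle_j^2\log(j+2)<\infty$, and
that the logarithm cannot be replaced by any weight which is $o(\log j)$.
The positive results, and the necessity of \eqref{l2}, extend to critical
matrices growing as fast as $n^2$ and to the non-critical case. We do not treat
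periodic modulations, and outside the summable case we make no claim about the
singular part of the spectral measure.

For Schr\"odinger operators the corresponding questions have a long history.
Deift and Killip \cite{DK} proved that square summable potentials preserve the
absolutely continuous spectrum, and random potentials show that the exponent two
is sharp \cite{KLS}. Christ and Kiselev \cite{CK} obtained asymptotics for almost
all energies for exponents less than two. At the exponent two, pointwise
asymptotics is a nonlinear version of Carleson's theorem, see \cite{MTT}. For
Dirac systems Poltoratski \cite{P} gives maximal estimates when the potential has
bounded integrals of its modulus over dyadic intervals, and Denisov \cite{D} has
shown that the phase can diverge. In our problem the phases depend on $\lambda$
nonlinearly, in a way which changes with $n$. We therefore prove in full a maximal
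estimate for systems with arbitrary analytic dependence on the parameter. Its
combinatorial scheme is that of Carleson \cite{C}. Bessel's inequality is
replaced by the minimum principle for a superadditive functional of the
transfer-matrix, which is akin to the entropy function of Bessonov and Denisov
\cite{BD}. Our example of a divergent phase borrows from \cite{D} the idea of a
perturbation whose frequency sweeps an interval.

Section \ref{prelim} fixes the notation and constructs approximate solutions of
the Riccati equation. Section \ref{stab} deals with an auxiliary discrete system
and its ``stabilized'' versions. The formula for the spectral density
(Theorem \ref{main}) is obtained in Section \ref{crit}, and its optimality
(Theorem \ref{sharp}) in Section \ref{sharpness}. Appendix A contains the proof
of the maximal estimate. Appendix B covers other rates of growth and the
non-critical case.

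\section{Preliminaries}\label{prelim}

The letters $C,c$ denote positive constants, $\asymp$ means a two-sided estimate,
and $f^*(\lambda):=\overline{f(\bar\lambda)}$. Vectors are columns, and
$\vec e_+=(1,0)$, $\vec e_-=(0,1)$. For the general theory of Jacobi matrices
see \cite{A}.

Let $\mathcal J$ have arbitrary entries $a_n>0$, $b_n\in\mathbb R$, and put
$a_0=1$. Solutions $\{u_n\}_{n=0}^\infty$ of the eigenvector equation
\begin{equation}\label{eq}
 a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=\lambda u_n,\qquad n\ge1,
\end{equation}
have constant Wronskians $W\{u,v\}=a_n(u_nv_{n+1}-u_{n+1}v_n)$ and satisfy
\begin{equation}\label{green}
 \Im(a_nu_{n+1}\bar u_n)-\Im(a_{n-1}u_n\bar u_{n-1})=\Im\lambda\,|u_n|^2 .
\end{equation}
The polynomials form the solution with $P_0=0$, $P_1=1$. In the limit-point case
for each $\lambda\in\mathbb C_+$ there is one solution $u\in l^2$, up to a factor,
and the Weyl function and the spectral density are
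\begin{equation}\label{weyl}
 m(\lambda)=-\frac{u_1}{u_0},\qquad
 \rho'(\lambda)=\frac1\pi\Im m(\lambda+i0)\quad\text{for a.a. }\lambda\in\mathbb R .
\end{equation}
We write \eqref{eq} as $\vec u_n=B_n\vec u_{n-1}$, where
\[
 \vec u_n=\begin{pmatrix}a_nu_{n+1}\\u_n\end{pmatrix},\qquad
 B_n=\begin{pmatrix}(\lambda-b_n)/a_{n-1}&-a_{n-1}\\1/a_{n-1}&0\end{pmatrix},
 \qquad\det B_n=1 .
\]

A \emph{scale} is a positive sequence $h_n\to0$ with
$t_n:=h_1+\dots+h_n\to\infty$. Given a scale, put
$\langle w\rangle_j=\sum_{j\le t_n<j+1}|w_n|$. We write $w\in l^{2,1}$ if
$\sum\langle w\rangle_j^2<\infty$, and $w\in l^{2,1}_{\log}$ if
$\sum\langle w\rangle_j^2\log(j+2)<\infty$. These classes are invariant under
shifts of $n$. They do not change if the intervals $[j,j+1)$ are replaced by
consecutive intervals with lengths between two positive constants.

The ratio $a_nu_{n+1}/u_n$ satisfies a Riccati equation. In the spirit of the
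Ansatz method of \cite{Y}, we start from its approximate solution. We call
$\mathcal J$ \emph{admissible} on an open interval $\Delta$ \emph{with errors}
$\varepsilon_n$ if there are functions $\zeta_n$ with the following property.
Every compact subinterval of $\Delta$ has a complex neighborhood in which, for all
large $n$, $\zeta_n$ is analytic and
\begin{equation}\label{adm}
 h_n\Im\zeta_n\asymp1,\qquad h_n|R_n|\le C\varepsilon_n,\qquad
 R_n:=\lambda-b_n-\frac{a_{n-1}^2}{\zeta_{n-1}}-\zeta_n .
\end{equation}
In this situation we put
\begin{equation}\label{eta}
 \kappa_n=\frac{\zeta_n-\zeta_n^*}{2i},\qquad e_n=\frac{R_n}{2i\kappa_n},\qquad
 \eta_n^-=\frac{\zeta_{n-1}^*}{a_{n-1}}\,(1+e_n^*).
\end{equation}

\begin{lemma}\label{ansatz}
Let $A_n>0$, $\theta_n>0$, $V_n\in\mathbb R$ be such that
$h_n=1/(A_n\theta_n)$ is a scale and the sequences
\begin{equation}\label{four}
 \theta_{n-1},\qquad
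 \gamma_n:=\frac1{\theta_{n-1}}\Big(1-\frac{h_n}{h_{n-1}}\Big),\qquad
 \frac{h_n}{\theta_{n-1}},\qquad\frac{h_nV_n}{\theta_{n-1}}
\end{equation}
have finite limits. Let $\delta_n$ be the sum of the moduli of their increments
from $n-1$ to $n$. Put $\xi_n(\lambda)=h_n(V_n-\lambda)/\theta_{n-1}$ and
\[
 \chi_n=-\frac{\gamma_n+\theta_{n-1}\xi_n}2
 +i\sqrt{\xi_n-\frac{(\gamma_n+\theta_{n-1}\xi_n)^2}4},\qquad
 \zeta_n=a_n+\frac{\chi_n}{h_n}.
\]
Suppose that on an open interval $\Delta$ the radicand has a positive limit
$k^2(\lambda)$, $k>0$. Then $h_n\kappa_n\to k$, and with these $\zeta_n$ the
matrix $\mathcal J$ is admissible on $\Delta$ with errors
\begin{equation}\label{errors}
 h_n|a_{n-1}+a_n+b_n-V_n|+\theta_{n-1}\Big|\frac{A_{n-1}}{a_{n-1}}-1\Big|+\delta_n .
\end{equation}
\end{lemma}

\begin{proof}
Near a compact subinterval of $\Delta$ and for large $n$, the functions $\chi_n$
are analytic, take values in a compact subset of $\mathbb C_+$, and satisfy
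$|\chi_n-\chi_{n-1}|\le C\delta_n$. The equation
$\chi_n^2+(\gamma_n+\theta_{n-1}\xi_n)\chi_n+\xi_n=0$ and the definition of $R_n$
can be written as
\begin{align*}
 0&=h_n(\lambda-V_n)
 +\frac{h_n}{h_{n-1}}\Big(\frac1{\chi_n}+\theta_{n-1}\Big)^{-1}-\chi_n,\\
 h_nR_n&=h_n(\lambda-a_{n-1}-a_n-b_n)
 +\frac{h_n}{h_{n-1}}\Big(\frac1{\chi_{n-1}}
 +\theta_{n-1}\frac{A_{n-1}}{a_{n-1}}\Big)^{-1}-\chi_n .
\end{align*}
The ratio $h_n/h_{n-1}$ is bounded, and the imaginary parts of the two inverted
expressions are separated from zero. Subtraction gives \eqref{adm}.
\end{proof}

For the matrices \eqref{entries} we always take
\begin{equation}\label{choice}
 A_n=n^\alpha,\qquad\theta_n=h_n=n^{-\alpha/2},\qquad V_n=(n-1)^\alpha-n^\alpha .
\end{equation}
Then $\Delta=(-\infty,0)$, $k=\sqrt{-\lambda}$, $\delta_n=O(n^{-1-c})$ and
$\chi_n=ik+O(n^{-c})$. The errors \eqref{errors} differ from \eqref{eps} only by a
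shift in one term and by $\delta_n$. Since
$\{\delta_n\}\in l^1\cap l^{2,1}_{\log}$, we do not distinguish between them.

\section{The stabilized system}\label{stab}

For $u,v\in\mathbb C^2$ put $[u,v]=u_1\bar v_1-u_2\bar v_2$ and $[v]=[v,v]$. Then
\begin{equation}\label{CS}
 |[u,v]|^2=[u][v]+|\det(u,v)|^2 .
\end{equation}
Write $z=x+iy$ and $D=\{|z|<6,\ y>0\}$. We consider the system
$v_{j+1}=M_j(z)v_j$, $j\ge0$, where the matrices $M_j$ are analytic for $|z|<7$,
satisfy there
\begin{equation}\label{M1}
 M_j=\begin{pmatrix}f_j&g_j^*\\g_j&f_j^*\end{pmatrix},\quad\det M_j=1,\quad
 \|M_j\|\le C_0,\quad|g_j|\le\beta_j\le\tfrac12,
\end{equation}
with numbers $\beta_j\to0$, and
\begin{equation}\label{M2}
 [M_j(z)v]\ge[v]+c_0y|v|^2,\qquad z\in D,\ v\in\mathbb C^2 .
\end{equation}
Here and in Appendix A constants depend only on $C_0$ and $c_0>0$. Note that
$M_j\in SU(1,1)$ for real $z$, and $|f_j|^2\ge1+c_0y$ in $\overline D$. Put
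$T_{kj}=M_{k-1}\cdots M_j$. Matrix entries are denoted by upper indices.

If $[Tv]\ge[v]$ for all $v$, define
\begin{equation}\label{Lambda}
 \Lambda(T)=\frac12\inf_{[v]=1}\log[Tv]=\inf_{[v]=[w]=1}\log|[Tv,w]| ;
\end{equation}
the two expressions agree by \eqref{CS}. The first shows that
$\Lambda(T_1T_2)\ge\Lambda(T_1)+\Lambda(T_2)$. The second shows that
$\Lambda(T_{kj}(z))$ is an infimum of functions harmonic in $D$ and continuous in
$\overline D$. We also have
\begin{equation}\label{lower}
 \log|T_{kj}^{11}|\ge\Lambda(T_{kj})\ge\sum_{l=j}^{k-1}\big(\log|f_l|-C\beta_l^2\big)
 \quad\text{in }\overline D .
\end{equation}
Indeed, it suffices to consider one factor $M_l$. Let $\Gamma$ be the matrix of
the nonnegative form $[M_lv]-[v]$. It vanishes for $y=0$, so
$|\Gamma^{12}|\le C\beta_ly$, while $\Gamma^{22}\ge c_0y$. For $v=(1,r)$ with
$|r|<1$ we get
\[
 \frac{[M_lv]}{[v]}\ge1+(\Gamma v,v)\ge1+\Gamma^{11}-C\beta_l^2\ge|f_l|^2-C\beta_l^2 .
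\]
Since also $\Lambda(M_l)\ge0$, this gives \eqref{lower}.

The \emph{stabilized system} of length $N$ keeps $M_j$ for $0\le j<N$ and has
$M_j=\diag(e^{-iz},e^{iz})$, $\beta_j=0$, for all other $j\in\mathbb Z$. It plays
the role of the stabilized matrix of \cite{AG,NS}, and satisfies
\eqref{M1}, \eqref{M2} after an adjustment of $C_0,c_0$. It has solutions
proportional to $(1,r_j)$ and to $(s_j^N,1)$, where $r_j=0$ for $j\le0$,
$s_j^N=0$ for $j\ge N$, and
\begin{equation}\label{rec}
 r_{j+1}=\frac{g_j+f_j^*r_j}{f_j+g_j^*r_j},\qquad
 s_j^N=\frac{f_j^*s_{j+1}^N-g_j^*}{f_j-g_js_{j+1}^N}.
\end{equation}
By \eqref{M2}, $|r_j|,|s_j^N|<1$ in $\overline D$. For $0\le j\le N$ put
\[
 F_j^N=\sum_{l=j}^{N-1}\log\Big(1-\frac{g_ls_{l+1}^N}{f_l}\Big),\qquad
 \text{so that}\qquad T_{Nj}^{11}=e^{F_j^N}\prod_{l=j}^{N-1}f_l .
\]
Since $f_jf_j^*=1+g_jg_j^*$, we have
$|s_j^N|\le(1+c_0y)^{-1}|s_{j+1}^N|+C\beta_j$, and similarly for $r_j$. With
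$E=\sum_{l=0}^{N-1}\beta_l^2$, Young's inequality and \eqref{lower} give
\begin{equation}\label{basic}
 \sum_j\big(|r_j|^2+|s_j^N|^2\big)\le\frac{CE}{y^2},\qquad
 |F_j^N|\le\frac{CE}y,\qquad\Re F_j^N\ge-CE .
\end{equation}

We shall use the theorems of Fatou, Hardy--Littlewood and Kolmogorov
\cite[Ch. I, III]{G}, transferred to $D$ by a conformal map. If $F$ is analytic in
$D$ and $\Re F\ge0$, then $F$ has finite boundary values a.e.,
$\int_0^1\Re F\,dx\le C|F(i)|$, and
\begin{equation}\label{kolm}
 \Big|\Big\{x\in[0,1]:\ |F(x)|+\sup_{0<y\le1}\Re F(x+iy)>t\Big\}\Big|
 \le\frac{C|F(i)|}t .
\end{equation}

The next estimate is uniform in $N$. Its proof is postponed to Appendix A.

\begin{proposition}\label{max}
Let $0<\delta\le\frac12$. For all $x\in[0,1]$ outside a set of measure at most
$CE\delta^{-2}$, and for all $0\le j\le N$, $0\le y\le1$,
\[
 |r_j(x+iy)|+|s_j^N(x+iy)|\le\delta,\qquad|F_j^N(x)|\le C\delta^2\log(N+1).
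\]
\end{proposition}

We now return to the original system.

\begin{proposition}\label{limit}
{\rm(a)} The limits $s_j=\lim_{N\to\infty}s_j^N$ exist locally uniformly in $D$,
and the solution which starts from $(s_0,1)$ belongs to $l^2$. Moreover,
\begin{equation}\label{LS}
 \sup_j\int_0^1(1-|s_0(x)|^2)\,\|T_{j0}(x)\|^2dx<\infty .
\end{equation}
{\rm(b)} Let $\beta\in l^2$ and $F_j=\sum_{l\ge j}\log(1-g_ls_{l+1}/f_l)$. Then
\[
 \psi_j=e^{F_j}\Big(\prod_{l=0}^{j-1}\frac1{f_l}\Big)\begin{pmatrix}s_j\\1\end{pmatrix}
\]
is a solution, and $s_j,F_j\to0$ locally uniformly in $D$. On $[0,1]$ the boundary
values satisfy $s_j\to0$ and $\Re F_j\to0$ a.e., and $\Im F_j\to0$ in measure.

\noindent{\rm(c)} If $\sum\beta_j^2\log(j+2)<\infty$, then $e^{F_j}\to1$ a.e. on
$[0,1]$.

\noindent{\rm(d)} If $\beta\in l^1$, then $s_j,F_j$ are continuous in
$\overline D$ and tend to zero uniformly.
\end{proposition}

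\begin{proof}
On the closed unit disc the second map in \eqref{rec} has Lipschitz constant at
most $(|f_j|-\beta_j)^{-2}$. On compact subsets of $D$ this is less than $1-c$ for
large $j$, so the limits $s_j$ exist. If $\beta\in l^1$, the same bound gives
$|s_j^{N+1}-s_j^N|\le C\beta_N$ in $\overline D$, and (d) follows.

The solution in (a) is $v_j=c_j(s_j,1)$ with $c_0$-independent scalar factors
$c_j$, $j\ge1$. As $[v_j]\le0$, summation of \eqref{M2} shows that $v\in l^2$. On
the real line $[v_j]$ and $\det(T_{j0}\vec e_+,v_j)$ do not depend on $j$, that
is, $|c_j|^2(1-|s_j|^2)=1-|s_0|^2$ and $T_{j0}^{11}c_j(1-r_js_j)=1$. Hence
\[
 (1-|s_0|^2)|T_{j0}^{11}|^2=\frac{1-|s_j|^2}{|1-r_js_j|^2}
 \le\Re\frac{1+r_js_j}{1-r_js_j}.
\]
By \eqref{M2}, $|r_j(i)|\le1-c$. Since $\|T_{j0}\|\le2|T_{j0}^{11}|$ on the real
line, we obtain \eqref{LS}, which is a form of the estimate of Last and Simon
\cite{LS}.

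Let $\beta\in l^2$ and $E_j=\sum_{l\ge j}\beta_l^2$. Apply \eqref{basic} to the
system which starts at $j$ and let $N\to\infty$. This gives
$|s_j|\le C\sqrt{E_j}/y$, $|F_j|\le CE_j/y$ and $\Re F_j\ge-CE_j$. By \eqref{rec},
$\psi_j$ is a solution. By \eqref{kolm},
\begin{equation}\label{Fweak}
 |\{x\in[0,1]:|F_j(x)|>t\}|\le CE_j/t .
\end{equation}
In the same way Proposition \ref{max} and Fatou's lemma show that the set where
$\sup_{l\ge j}\sup_{0<y\le1}|s_l(x+iy)|>\delta$ has measure at most
$CE_j\delta^{-2}$. Thus $s_j\to0$ a.e. On the real line the quantity
\[
 -[\psi_j]=e^{2\Re F_j}(1-|s_j|^2)\prod_{l<j}(1+|g_l|^2)^{-1}
\]
does not depend on $j$. So $\Re F_j$ converges a.e., and by \eqref{Fweak} the limit
is zero. This proves (b).

Under the assumption of (c), $\sum_mE_{2^m}<\infty$, so $F_{2^m}\to0$ a.e. by
\eqref{Fweak}. For $2^m\le j<k=2^{m+1}$ the equality $\psi_j=T_{kj}^{-1}\psi_k$
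gives
\[
 e^{F_j-F_k}=e^{F_j^k}\big(1-s_kT_{kj}^{21}/T_{kj}^{11}\big),\qquad
 |T_{kj}^{21}|\le|T_{kj}^{11}| .
\]
Fix a small $t>0$ and apply Proposition \ref{max} to $M_{2^m},\dots,M_{k-1}$ with
$\delta^2=t/m$. We get $\max_j|F_j^k|\le Ct$ outside a set of measure
$Ct^{-1}m\sum_{2^m\le l<k}\beta_l^2$. These measures are summable in $m$. The
Borel--Cantelli lemma and the arbitrariness of $t$ give (c).
\end{proof}

\section{Spectral density in the critical case}\label{crit}

\begin{theorem}\label{main}
Let $\mathcal J$ have the entries \eqref{entries} and let \eqref{l2} hold. Define
$\kappa_n$ and $\eta_n^-$ by \eqref{eta}, Lemma \ref{ansatz} and \eqref{choice},
so that $\kappa_n\sim\sqrt{-\lambda}\,n^{\alpha/2}$. Then $\mathcal J$ is in the
limit-point case. For every compact interval
$\Delta_0\subset\Delta=(-\infty,0)$ there are a complex neighborhood $\Omega$ and
a number $N_0$ with the following properties.

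{\rm1.} For $\lambda\in\Omega\cap\mathbb C_+$ the equation \eqref{eq} has a
solution, analytic in $\lambda$, such that locally uniformly
\begin{equation}\label{jost}
 u_n^-(\lambda)=\Big(\prod_{l=N_0}^n\eta_l^-(\lambda)\Big)(1+o(1)),\qquad n\to\infty .
\end{equation}
It has boundary values for a.a. $\lambda\in\Delta_0$, and for a.a.
$\lambda\in\Delta_0$
\begin{equation}\label{jostreal}
 u_n^-(\lambda)=e^{i\tau_n(\lambda)}\Big(\prod_{l=N_0}^n\eta_l^-(\lambda)\Big)(1+o(1)),
\end{equation}
where the real functions $\tau_n$ tend to zero in measure. The limit
$H=\lim_{n\to\infty}\sqrt{\kappa_n}\prod_{l=N_0}^n|\eta_l^-|$ exists on $\Delta_0$
and is positive and continuous.

{\rm2.} Put $u^+=\overline{u^-}$ and $\Psi=u_0^-/(2iH^2)$. For a.a.
$\lambda\in\Delta_0$ we have $W\{u^+,u^-\}=-2iH^2$,
$P_n=\Psi u_n^++\overline\Psi u_n^-$, and
\begin{equation}\label{density}
 \rho'(\lambda)=\frac1{4\pi|\Psi(\lambda)|^2H^2(\lambda)}
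 =\frac{H^2(\lambda)}{\pi|u_0^-(\lambda)|^2}
 =\lim_{n\to\infty}\frac{\kappa_n}{\pi|a_nP_{n+1}-\zeta_nP_n|^2}>0 .
\end{equation}

{\rm3.} If $\varepsilon\in l^{2,1}_{\log}$, then \eqref{jost} holds for a.a.
$\lambda\in\Delta_0$.

{\rm4.} If $\varepsilon\in l^1$, then \eqref{jost} holds uniformly on $\Delta_0$,
and the spectral measure is absolutely continuous there, with the continuous
density \eqref{density}.
\end{theorem}

\begin{remark}
Assertions 1 and 2 give \eqref{TW} with
$\phi_n=\arg u_0^--\sum_{l=N_0}^n\arg\eta_l^--\tau_n$. Since
$\zeta_n=a_n+(i\sqrt{-\lambda}+o(1))n^{\alpha/2}$, they also give a formula which
contains nothing but the polynomials: for a.a. $\lambda<0$
\[
 \frac1{\pi\rho'(\lambda)}=\lim_{n\to\infty}\Big(\sqrt{-\lambda}\,n^{\alpha/2}P_n^2(\lambda)
 +\frac{a_n^2(P_{n+1}(\lambda)-P_n(\lambda))^2}{\sqrt{-\lambda}\,n^{\alpha/2}}\Big).
\]
Assertion 4 includes the case studied in \cite{NS}. Our normalization of $H$
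differs from the one used there by the factor $(-\lambda)^{1/4}$.
\end{remark}

In the proof we use only that $\mathcal J$ is admissible on $\Delta$. We first
reduce \eqref{eq} to the system of Section \ref{stab}. Put
\[
 S_n=\frac1{\sqrt{2\kappa_n}}\begin{pmatrix}\zeta_n&\zeta_n^*\\1&1\end{pmatrix},\qquad
 \omega_n=\frac{\zeta_{n-1}}{a_{n-1}}\frac{\sqrt{\kappa_n}}{\sqrt{\kappa_{n-1}}},\qquad
 \mathcal N=\frac1{2i}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Here $\Re\kappa_n>0$, $\det S_n=i$ and $\mathcal N^2=0$. The matrix $B_n$ maps
$(\zeta_{n-1},1)$ to $\frac{\zeta_{n-1}}{a_{n-1}}(\zeta_n+R_n,1)$. Therefore
\begin{equation}\label{L}
 L_n:=S_n^{-1}B_nS_{n-1}=\begin{pmatrix}1+e_n&-e_n^*\\-e_n&1+e_n^*\end{pmatrix}
 \begin{pmatrix}\omega_n&0\\0&\omega_n^*\end{pmatrix},\qquad e_n=O(\varepsilon_n).
\end{equation}
For $\lambda_0\in\Delta$ a direct computation gives
\begin{gather}
 S_n^{-1}(\lambda_0)B_n(\lambda)S_{n-1}(\lambda_0)
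 =\Big(I+\frac{\lambda-\lambda_0}{\kappa_n(\lambda_0)}\mathcal N\Big)L_n(\lambda_0),
 \label{frozen}\\
 [S_n^{-1}(\lambda_0)\vec u_n]=2\Im(a_nu_{n+1}\bar u_n).\label{form}
\end{gather}

\begin{lemma}\label{reduction}
Let $\mathcal J$ be admissible on $\Delta$ with $\langle\varepsilon\rangle_j\to0$,
and let $\lambda_0\in\Delta$. Then $\mathcal J$ is in the limit-point case. There
are $d>0$ and $n_0<n_1<\dots$ with $t_{n_{j+1}}-t_{n_j}\asymp1$ such that
\[
 M_j(z)=L_{n_{j+1}}(\lambda)\cdots L_{n_j+1}(\lambda),\qquad
 \lambda=\lambda_0+d(z-\tfrac12),
\]
satisfy \eqref{M1} and \eqref{M2} with
$\beta_j=C\sum_{n_j<n\le n_{j+1}}\varepsilon_n$. Products of consecutive factors
of $M_j$ are uniformly bounded. Their off-diagonal entries are $O(\beta_j)$, and
their diagonal entries equal the products of the corresponding entries of the
factors, times $1+O(\beta_j^2)$.
\end{lemma}

\begin{proof}
The harmonic functions $h_n\Im\zeta_n$ are bounded, so $h_n\zeta_n'$ is locally
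bounded. Hence the matrices $S_n^{-1}(\lambda_0)S_n(\lambda)$, which have
determinant one, are bounded near every compact subinterval of $\Delta$. From
$\det L_n=1$ we get $|\omega_n(\lambda_0)|=1+O(\varepsilon_n)$.

Choose $n_j$ so that $t_{n_{j+1}}-t_{n_j}\to\ell$, where $\ell$ will be fixed below.
By \eqref{frozen}, the products of consecutive $L_n(\lambda)$ inside one block are
bounded near $\lambda_0$. The diagonal part of $L_n$ is $L_n+O(\varepsilon_n)$ and
has determinant $1+O(\varepsilon_n^2)$. By variation of constants, the products of
the diagonal parts are bounded too, and so are their inverses. Expansion in powers
of the off-diagonal parts now gives the assertions about the entries, and
\eqref{M1} for large $j$.

To prove \eqref{M2}, regard $M_j$ for a moment as a function of $\lambda$. Let $u$
be the solution at $\lambda_0$ with $\vec u_{n_j}=S_{n_j}v$. By \eqref{green} and
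\eqref{form},
\begin{equation}\label{deriv}
 \Big|\frac{\partial}{\partial y}[M_j(\lambda_0+iy)v]\Big|_{y=0}
 -2\sum_{n_j<n\le n_{j+1}}|u_n|^2\Big|\le C_1|v|^2 .
\end{equation}
The error comes from differentiating $S_n^{-1}(\lambda_0)S_n(\lambda)$ at the two
ends of the block. As $\|M_j(\lambda_0)\|\to1$, for large $j$ the constant $C_1$
does not depend on $\ell$. For $v=\vec e_\pm$ we have
$2\sum|u_n|^2=(1+o(1))\sum1/\kappa_n(\lambda_0)\ge c\ell$.

Fix $\ell$ so large that the Hermitian form
$\partial_y[M_j(\lambda_0+iy)v]|_{y=0}$ has diagonal entries greater than $C_1+2$.
Its off-diagonal entries are $O(\beta_j)$, so for large $j$ the form is at least
$(C_1+1)|v|^2$. The form $[M_jv]-[v]$ vanishes on the real line and has uniformly
bounded second derivatives. Thus \eqref{M2} holds if $d$ is small and finitely
many blocks are discarded.

Finally, \eqref{deriv} now gives $2\sum_{n_j<n\le n_{j+1}}|u_n|^2\ge|v|^2$. For two
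solutions with Wronskian one, the corresponding vectors $v$ have determinant of
modulus one in every block. So these solutions cannot both belong to $l^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $N_0$ so that for $n\ge N_0$ the functions $\eta_n^-$ are analytic and have
no zeros near $\Delta_0$. By \eqref{L},
$L_n^{22}=\eta_n^-\sqrt{\kappa_n}/\sqrt{\kappa_{n-1}}$. For real $\lambda$ we have
$|L_n^{22}|^2=1+|L_n^{21}|^2=1+O(\varepsilon_n^2)$. This proves the assertion about
$H$.

Take $\lambda_0\in\Delta_0$ and apply Lemma \ref{reduction}. Then $\beta\in l^2$ and
$1/f_j=(1+O(\beta_j^2))\prod_{n_j<n\le n_{j+1}}L_n^{22}$. Consequently, uniformly,
\[
 \prod_{l=0}^{j-1}\frac1{f_l}=(Z(\lambda)+o(1))\sqrt{2\kappa_{n_j}}\prod_{l=N_0}^{n_j}\eta_l^-,
\]
where $Z$ is analytic and has no zeros. Define $u^-$ by
$\vec u_{n_j}^{\,-}=S_{n_j}\psi_j/Z$, with $\psi_j$ from Proposition \ref{limit}.
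By the lemma, for $n_j\le n<n_{j+1}$,
\begin{equation}\label{vector}
 \vec u_n^{\,-}=e^{F_j}\Big(\prod_{l=N_0}^n\eta_l^-\Big)
 \begin{pmatrix}\zeta_n&\zeta_n^*\\1&1\end{pmatrix}
 \big(\vec e_-+O(|s_j|)+o(1)\big),
\end{equation}
and $|u_n^-|^2\le Ch_n|\psi_j|^2$. So $u^-\in l^2$ for $\Im\lambda>0$, and
\eqref{jost} holds there. These two properties determine $u^-$, so the
constructions for different $\lambda_0$ agree. Finitely many images of the
interval $0<z<1$ cover $\Delta_0$. Proposition \ref{limit}(b) now gives assertion
1 with $\tau_n=\Im F_j$, and part (c) gives assertion 3.

For a.a. $\lambda\in\Delta_0$, by \eqref{green} and \eqref{vector},
\[
 \Im(u_1^-\overline{u_0^-})=\lim_{n\to\infty}\Im(a_nu_{n+1}^-\overline{u_n^-})=-H^2 .
\]
Thus $u_0^-\ne0$ and $W\{u^+,u^-\}=-2iH^2$. Since $W\{P,u^-\}=-u_0^-$, the formula
for $P_n$ follows. By \eqref{weyl}, $\pi\rho'=H^2/|u_0^-|^2$. Multiplying
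\eqref{vector} and its conjugate by the row $(1,-\zeta_n)$, we find
\[
 |a_nu_{n+1}^--\zeta_nu_n^-|=(2H+o(1))\sqrt{\kappa_n},\qquad
 a_nu_{n+1}^+-\zeta_nu_n^+=o(\sqrt{\kappa_n}).
\]
This yields the last expression in \eqref{density}.

If $\varepsilon\in l^1$, then by Proposition \ref{limit}(d) these computations hold
uniformly and at every point, and $u^-$ is continuous up to $\Delta_0$. Then
$m=-u_1^-/u_0^-$ is continuous up to $\Delta_0$ as well, which proves assertion 4.
\end{proof}

\begin{remark}
The asymptotics \eqref{jost} also holds on compact subsets of
$\mathbb C\setminus(-\infty,0]$. There one builds $\zeta_n$ and $\zeta_n^*$ from the
two roots of the quadratic equation for $\chi_n$, which tend to $\sqrt\lambda$ and
$-\sqrt\lambda$, and uses their respective residuals. The formula \eqref{L} remains
valid. For blocks with $t_{n_{j+1}}-t_{n_j}\to1$ the diagonal entries of $M_j$ tend
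to $e^{\pm\sqrt\lambda}$ and the off-diagonal ones are in $l^2$. As
$\Re\sqrt\lambda>0$, the recursion for $s_j$ is a strict contraction. Hence
$\{s_j\}\in l^2$, $F_j\to0$, and \eqref{vector} applies.
\end{remark}

\section{Optimality of the conditions}\label{sharpness}

\begin{theorem}\label{sharp}
{\rm1.} Let $\mathcal J$ be as in Theorem \ref{main}, for instance with
$p_n=q_n=0$. Let $w_n\ge0$ and $\{h_nw_n\}\notin l^{2,1}$. Then there is a real
sequence $\tilde q_n$ with $|\tilde q_n|\le w_n$ such that the matrix with the
entries $a_n$, $b_n+\tilde q_n$ is in the limit-point case and its spectral density
vanishes a.e. on $\Delta$.

{\rm2.} Let $1\le\varpi_j=o(\log j)$. There is a matrix \eqref{entries} with
$p_n=0$ and $\sum\varpi_j\langle\varepsilon\rangle_j^2<\infty$ such that for a.a.
$\lambda<0$ the ratio $u_n^-(\lambda)/\prod_{l=N_0}^n\eta_l^-(\lambda)$ has no limit.
\end{theorem}

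\begin{proof}[Proof of assertion 1]
Fix $\lambda_0\in\Delta$ and consider only large indices. Choose integers
$K_j\to\infty$ so slowly that $\sum K_j^{-4}\min(\langle hw\rangle_j,1)^2=\infty$.
Divide the set $\{n:j\le t_n<j+1\}$ into $K_j^2$ parts, in each of which $t_n$
ranges over an interval of length $1/K_j$ and
$\arg\prod_{l\le n}\omega_l(\lambda_0)$ over an arc of length $2\pi/K_j$. Let $X_j$
be a part with the largest sum of $h_nw_n$. We can choose $0\le w_n'\le w_n$ so that
\[
 d_j:=\sum_{n\in X_j}\frac{w_n'}{\kappa_n(\lambda_0)}\to0,\qquad\sum d_j^2=\infty .
\]
Delete the sets with $d_j=0$ and renumber the rest. Put $\tilde q_n=\pm w_n'$ on
$X_j$, with one sign for each $j$, and $\tilde q_n=0$ elsewhere. The signs are
independent and equiprobable. The new matrix is admissible with the same $\zeta_n$
and errors $\varepsilon_n+h_n|\tilde q_n|$, so Lemma \ref{reduction} applies to it.

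Fix $\lambda\in\Delta$. The perturbation multiplies the matrix \eqref{frozen} on the
left by $I-\tilde q_n\mathcal N/\kappa_n(\lambda_0)$. Let $Y_j\in SU(1,1)$ be the
product of the perturbed matrices up to $n=\min X_j$, with the perturbation at this
last index omitted. Between two indices from $X_j$ the product of the unperturbed
matrices is $I+o(1)$. Hence $Y_{j+1}=U_j^\pm Y_j$, according to the $j$-th sign,
where $U_j^\pm$ are not random and
\[
 G_j:=(U_j^-)^{-1}U_j^+=I-2d_j(\mathcal N+o(1)).
\]

We use a unitary representation, as in \cite{SVW}. The group $SU(1,1)$ acts on the
plane $\{(v,\bar v)\}$ and preserves area. Let $\Pi(g)\varphi=\varphi\circ g^{-1}$ in
$L^2$ of this plane. Take $\varphi=e^{-|v|^2}$ and
$\varphi_j=\mathbb E\,\Pi(Y_j)\varphi$. Then
$(\Pi(g)\varphi,\varphi)\asymp\|g\|^{-1}$. By the parallelogram identity,
\[
 \|\Pi(G_j)\varphi_j-\varphi_j\|^2=4\big(\|\varphi_j\|^2-\|\varphi_{j+1}\|^2\big),
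\]
and this is summable in $j$.

Suppose that for some $\delta>0$ the sum of $d_j^2$ over the indices with
$(\varphi_j,\varphi)\ge\delta$ is infinite. Along a subsequence of them
$\|\Pi(G_j)\varphi_j-\varphi_j\|=o(d_j)$, and $\varphi_j$ converges weakly to a
nonzero function. Since $G_j^{\lfloor1/d_j\rfloor}\to I-2\mathcal N$, this function
is invariant under a nontrivial shear. That is impossible in $L^2$. Therefore
\[
 \frac{\sum_{j\le N}d_j^2\,\mathbb E\|Y_j(\lambda)\|^{-1}}{\sum_{j\le N}d_j^2}\to0,
 \qquad N\to\infty,\quad\lambda\in\Delta .
\]
By dominated convergence and Fubini's theorem, there are a choice of signs and a
subsequence of $N$ for which the same weighted means of $\|Y_j(\lambda)\|^{-1}$ tend
to zero for a.a. $\lambda\in\Delta$. By Jensen's inequality the weighted means of
$\|Y_j(\lambda)\|^2$ tend to infinity.

Now apply Lemma \ref{reduction} to this matrix near any point of $\Delta$. Each
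$\|Y_j\|$ is bounded by a constant times one of the norms $\|T_{j'0}\|$, with $j'$
independent of $\lambda$. By \eqref{LS} and Fatou's lemma, $|s_0|=1$ a.e. The $l^2$
solution is determined by $\vec u_{n_0}=S_{n_0}(s_0,1)$. By \eqref{form} and
\eqref{green} its boundary values satisfy $\Im(u_1\bar u_0)=0$, so $\rho'=0$ a.e.
\end{proof}

\begin{proof}[Proof of assertion 2]
Let $p_n=0$ and $q_n=h_n^{-1}\int_{t_{n-1}}^{t_n}Q(t)\,dt$, where $Q$ is real and
$|Q|\le1$. Put $k=\sqrt{-\lambda}$. By \eqref{choice} and \eqref{L}, for some
$\sigma=\sigma(\alpha)>0$,
\begin{equation}\label{ode}
 L_n=I+\int_{t_{n-1}}^{t_n}\mathcal B\,dt+O(h_nn^{-\sigma}),\qquad
 \mathcal B=ik\begin{pmatrix}1&0\\0&-1\end{pmatrix}-\frac{Q(t)}k\,\mathcal N .
\end{equation}
We may assume that $\sigma\le\alpha/2$.

Fix $b>0$ and a large integer $\nu$. Let $k_1<k_2<\dots$ be the points of
$\nu^{-1}\mathbb Z$ in $[b,3b/2]$. A \emph{window} begins at $t=\nu^{7/\sigma}$ and
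consists of consecutive pieces of length $\nu^5/\log\nu$, one for each $k_l$. On
the $l$-th piece put $Q(t)=\nu^{-3}\cos2k_lt$. The window contributes
$O(1/\log\nu)$ to $\sum\langle\varepsilon\rangle_j^2$, and hence $o(1)$ to
$\sum\varpi_j\langle\varepsilon\rangle_j^2$, as $\nu\to\infty$.

Let $k\in(b,3b/2)$ and $\operatorname{dist}(\nu k,\mathbb Z)\ge\frac14$. Consider a
nonzero solution $Y=(Y_1,\overline{Y_1})$ of $Y'=\mathcal BY$, and put
$\phi=\arg Y_1$. Then
\[
 (\log Y_1)'=i\Big(k+\frac Q{2k}\Big)+\frac{iQ}{2k}e^{-2i\phi},\qquad
 \phi'=k+\frac Q{2k}(1+\cos2\phi).
\]
We make a Harris--Lutz step \cite{HL}. On the $l$-th piece the function
\[
 G=\frac{\nu^{-3}}{8k}\Big(\frac{e^{2ik_lt}}{k_l-k}-\frac{e^{-2ik_lt}}{k_l+k}\Big)=O(\nu^{-2})
\]
satisfies $G'-2ikG=iQ/(2k)$. Therefore
\[
 (\log Y_1-Ge^{-2i\phi})'=i\Big(k+\frac Q{2k}\Big)+\frac{iQG}{2k}(1+e^{-2i\phi})^2 .
\]
The last term is the sum of the constant $i\nu^{-6}/(16k(k_l^2-k^2))$ and of terms
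$e^{i(4mk_lt-2m'\phi)}$ with constant coefficients $O(\nu^{-5})$. Here $|m|\le1$,
$0\le m'\le2$ and $(m,m')\ne(0,0)$. We have $|4mk_l-2m'k|\ge c/\nu$ and
$\phi'=k+O(\nu^{-3})$. Integration by parts shows that these terms contribute
$O(\nu^{-2})$ over any part of a piece. There are $O(\nu)$ pieces, so $|Y_1|$ is
constant in the window up to a factor $1+O(1/\nu)$.

Let $X$ be the union of the pieces with $k_l<k$, and
$\vartheta=\int_X(k+\frac Q{2k})dt$. The increment of $\phi$ over $X$ is
\[
 \vartheta-\frac1{\nu\log\nu}\sum_{k_l<k}\frac1{16k(k^2-k_l^2)}+O\Big(\frac1\nu\Big)
 =\vartheta-\frac1{32k^2}+o(1).
\]
The evolution matrices of $Y'=\mathcal BY$ are bounded in the window, its length
is $O(\nu^6)$, and $n^{-\sigma}=O(\nu^{-7})$ there. By \eqref{ode} and variation of
constants, the product of $L_n$ over $t_n\in X$ equals
\[
 \diag\big(e^{i\vartheta-i/(32k^2)},\ e^{-i\vartheta+i/(32k^2)}\big)+o(1),
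\]
whereas the product of the entries $L_n^{22}$ equals $e^{-i\vartheta}+o(1)$.

Now let $b$ run through a sequence containing every positive rational number
infinitely often. Let the corresponding $\nu$ grow so fast that the windows are
disjoint and $\sum\varpi_j\langle\varepsilon\rangle_j^2<\infty$, and put $Q=0$
elsewhere. Along any sequence $\nu\to\infty$, the set of $k$ for which
$\operatorname{dist}(\nu k,\mathbb Z)\ge\frac14$ infinitely often occupies at least
a half of every interval, so it has full measure. By \eqref{vector}, for a.a. $k$
the ratio $u_n^-/\prod\eta_l^-$ is multiplied by $e^{i/(32k^2)}+o(1)$ across
infinitely many sets $X$. The modulus of this ratio tends to one. Hence it has no
limit unless $1/(32k^2)\in2\pi\mathbb Z$.
\end{proof}

\section{Appendix A. Proof of Proposition \ref{max}}

We omit the index $N$ and put $\mu(z)=\max_{0\le j\le N}(|r_j(z)|+|s_j(z)|)$. This
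is also the supremum over all $j\in\mathbb Z$. We may assume that $\delta$ is less
than a small constant. We may also assume that $E\le c\delta^2$ with a small $c$,
since otherwise the exceptional set can be the whole interval.

For a dyadic interval $I\subset[0,1)$ with center $x_I$ put $z_I=x_I+i|I|$ and
\begin{align*}
 W_I&=\{|x-x_I|\le3|I|,\ |I|/8\le y\le3|I|\},\\
 W_I'&=\{|x-x_I|\le|I|,\ |I|/4\le y\le2|I|\}.
\end{align*}
Call $I$ \emph{regular} if $\mu(z_I)\le\delta$. For $0\le j\le N$ put
\[
 a(I,j)=\max_{W_I}|s_j-\bar r_j| .
\]
The real parts of the analytic functions $s_j-r_j$ and $i(s_j+r_j)$ are bounded by
$a(I,j)$ in $W_I$. Hence
\begin{equation}\label{osc}
 |s_j(z)-s_j(z_I)|\le Ca(I,j),\qquad z\in W_I' .
\end{equation}

At a point where $\mu\le\frac12$ the two solutions from \eqref{rec} diagonalize the
system:
\begin{equation}\label{diag}
 T_{kj}=X_k\diag(d_{kj},d_{kj}')X_j^{-1},\qquad
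 X_j=\begin{pmatrix}1&s_j\\r_j&1\end{pmatrix},
\end{equation}
where $d_{kj}=\prod_{l=j}^{k-1}(f_l+g_l^*r_l)$ and
$d_{kj}'=\prod_{l=j}^{k-1}(f_l-g_ls_{l+1})^{-1}$. Let $\varphi_j$ be the solution with
$\varphi_0=\vec e_+$. Then $[\varphi_j]\asymp|\varphi_j|^2$, so
$1+c_0y\le[\varphi_{j+1}]/[\varphi_j]\le1+Cy$. Together with $\det T_{kj}=1$ this
gives
\begin{equation}\label{d}
 c(1+c_0y)^{k-j}\le|d_{kj}|^2\le C(1+Cy)^{k-j},\qquad|d_{kj}d_{kj}'|\asymp1 .
\end{equation}
Differentiating \eqref{rec} in $z$, we get
$\partial s_j=(f_j-g_js_{j+1})^{-2}\partial s_{j+1}+O(|s_{j+1}|+\beta_j)$ and
$\partial r_{j+1}=(f_j+g_j^*r_j)^{-2}\partial r_j+O(|r_j|+\beta_j)$. By \eqref{d},
wherever $\mu\le\frac12$,
\begin{equation}\label{grad}
 |\partial s_j|+|\partial r_j|\le C(\mu+\delta)\min(N,1/y),\qquad0\le j\le N .
\end{equation}
As $\delta$ is small, Gronwall's inequality along segments issuing from $z_I$ shows
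that for regular $I$
\begin{equation}\label{harnack}
 \mu\le C\delta\quad\text{in the $|I|/16$-neighborhood of }W_I .
\end{equation}

The first lemma compares two close indices.

\begin{lemma}\label{change}
Let $I$ be regular and $\eta=|k-j||I|\le1$. There is a M\"obius map $U$ of the
closed unit disc, bi-Lipschitz with constant $C$, such that for every regular
$I'\subset I$
\[
 s_k=U(s_j)+O(\eta\delta),\qquad\bar r_k=U(\bar r_j)+O(\eta\delta)\qquad\text{in }W_{I'} .
\]
\end{lemma}

\begin{proof}
By symmetry let $j\le k$. Put
$\|X\|_\delta=\max(|X^{11}|,|X^{22}|,|X^{12}|/\delta,|X^{21}|/\delta)$, so that
$\|XY\|_\delta\le2\|X\|_\delta\|Y\|_\delta$. By \eqref{diag} and \eqref{d},
$\|T_{lm}(z_I)\|_\delta\le C$ for $j\le m\le l\le k$. If $z\in W_{I'}$ or $z=x_I$,
then $\|M_l(z)-M_l(z_I)\|_\delta\le C|I|$. Variation of constants gives
$\|T_{kj}(z)-T_{kj}(z_I)\|_\delta\le C\eta$.

Thus $T_{kj}(x_I)$ is a bounded element of $SU(1,1)$, and
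$T_{kj}^{-1}(x_I)T_{kj}(z)$ is within $C\eta$ of the identity in the norm
$\|\cdot\|_\delta$. By \eqref{harnack}, acting on the directions $(s_j,1)$ and
$(1,r_j)$, the last matrix changes $s_j$ and $r_j$ by $O(\eta\delta)$. A matrix from
$SU(1,1)$ acts on $s$ and on $\bar r$ by the same M\"obius map.
\end{proof}

Put $\sigma_m=2^{-m}\delta$ for $m\ge1$. A pair $(I,j)$ is called \emph{$m$-large} if
$I$ is regular and $a(I,j)\ge\sigma_m$. The second lemma takes the place of Bessel's
inequality.

\begin{lemma}\label{packing}
There is a constant $K\ge1$ such that for every $m\ge1$ one can find a family
$\mathcal F_m$ of pairs with
\[
 \sum_{(I,j)\in\mathcal F_m}|I|\le Cm\sigma_m^{-2}E
\]
for which every $m$-large pair $(I',j')$ is \emph{$m$-covered}. The latter means
that $I'\subset I$ and $|j-j'||I'|\le Km$ for some $(I,j)\in\mathcal F_m$.
\end{lemma}

\begin{proof}
\emph{Step 1. Gain in superadditivity.}
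Let $\mu(z)\le C\delta$ and suppose that $\varrho=|d_{kj}'/d_{kj}|$ is small. For
$v=(1,w)$ with $|w|<1$, the formula \eqref{diag} reads
\[
 T_{kj}v=\frac{d_{kj}}{1-r_js_j}\Big((1-s_jw)\begin{pmatrix}1\\r_k\end{pmatrix}
 +\frac{d_{kj}'}{d_{kj}}(w-r_j)\begin{pmatrix}s_k\\1\end{pmatrix}\Big).
\]
Since $|1-s_jw|^2=(1-|s_j|^2)(1-|w|^2)+|w-\bar s_j|^2$, we get
\[
 \frac{[T_{kj}v]}{[v]}=\frac{|d_{kj}|^2(1-|r_k|^2)}{|1-r_js_j|^2}
 \Big(1-|s_j|^2+\frac{|w-\bar s_j|^2}{1-|w|^2}\Big)
 \Big(1+O\big(\varrho|w-\bar s_j|^2+\varrho\delta^2\big)\Big).
\]
Up to a factor $1+O(\varrho\delta^2)$, the infimum is the value at $w=\bar s_j$.
Therefore
\[
 2\Lambda(T_{kj})=\log\frac{[\varphi_k]}{[\varphi_j]}
 +\log\Big(1-\frac{|s_j-\bar r_j|^2}{|1-r_js_j|^2}\Big)+O(\varrho\delta^2).
\]
Apply this to $T_{kl}$, $T_{kj}$ and $T_{jl}$, where $l<j<k$. Suppose that
$(j-l)y$ and $(k-j)y$ are at least $Km/32$, and $|s_j-\bar r_j|\ge\sigma_m/2$. By
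\eqref{d}, $\varrho\le Ce^{-cKm}$ in all three cases. If $K$ is large enough, we
obtain
\begin{equation}\label{gain}
 \Lambda(T_{kl})\ge\Lambda(T_{kj})+\Lambda(T_{jl})+c_1\sigma_m^2 .
\end{equation}

\emph{Step 2. Selection.}
Go through the $m$-large pairs in the order of decreasing $|I|$, and put a pair
into $\mathcal F_m$ if it is not yet covered. Distinct selected pairs with
$I'\subset I$ then satisfy $|j-j'||I'|>Km$. Say that an integer $k$ \emph{blocks}
$(I,j)$ if $|k-j||I|\le Km/2$. It follows that selected pairs blocked by the same
$k$ have disjoint intervals. It suffices to estimate the sum over a finite
subfamily, which we now fix.

By \eqref{grad} and \eqref{harnack}, for each $P=(I,j)$ in it there is a closed disc
$\mathcal D_P$, with center $z_P\in W_I$ and radius $c2^{-m}|I|\le|I|/16$, on which
$|s_j-\bar r_j|\ge\sigma_m/2$. Let $G$ be Green's function of $D$, so that
$G(z,w)\le\log|\frac{z-\bar w}{z-w}|$. Put $G_P=\min(G(\cdot,z_P),Cm)$, with $C$ so
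large that $G_P$ is harmonic in $D\setminus\mathcal D_P$. Then
\[
 G_P(i)\ge c|I|,\qquad G_P(z)\le Cm\int_I\frac{y\,dt}{|z-t|^2}.
\]
For the second inequality, note that the integral is bounded below if
$|z-z_P|<\frac12\Im z_P$, and otherwise use $G(z,z_P)\le2y\Im z_P/|z-z_P|^2$. By
disjointness, for every integer $k$,
\begin{equation}\label{blocked}
 \sum_{P\text{ blocked by }k}G_P\le C_2m\quad\text{in }D .
\end{equation}

\emph{Step 3. Minimum principle.}
Choose integers $k_-<0$ and $k_+>N$ which block no $P$. Put
$\varkappa=c_1\sigma_m^2/(2C_2m)$. For a set of integers
$S=\{k_-=k_0<k_1<\dots<k_p=k_+\}$ define
\[
 \Phi_S=\sum_{l=1}^p\Lambda(T_{k_lk_{l-1}})-\sum_{l=k_-}^{k_+-1}\log|f_l|
 -\varkappa\sum_{P\text{ free}}G_P ,
\]
where $P$ is \emph{free} if no element of $S$ blocks it. Let $\Phi_*$ be the infimum
of $\Phi_S(z)$ over all $S$ and all $z\in\overline D$. By \eqref{lower} it is finite,
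and $\Phi_S\ge-CE$ on $\partial D$.

If $P=(I,j)$ is free, then on $\mathcal D_P$ the inequality \eqref{gain} applies to
$j$ and its two neighbors in $S$. With \eqref{blocked} this gives
\[
 \Phi_S\ge\Phi_{S\cup\{j\}}+c_1\sigma_m^2-\varkappa C_2m\ge\Phi_*+c_1\sigma_m^2/2
 \quad\text{on }\mathcal D_P .
\]
Outside the discs of the free pairs, $\Phi_S$ is an infimum of harmonic functions,
all continuous in $\overline D$. The minimum principle gives
$\Phi_*\ge\min(-CE,\ \Phi_*+c_1\sigma_m^2/2)$, that is, $\Phi_*\ge-CE$.

Take $S=\{k_-,k_+\}$ and $z=i$. All pairs are free, and the first two sums in
$\Phi_S$ together do not exceed $\Re F_0(i)\le CE$. Hence
$\varkappa\sum_PG_P(i)\le CE$, which proves the lemma.
\end{proof}

The third lemma is an inequality of John--Nirenberg type.

\begin{lemma}\label{JN}
Let $F$ be analytic in $D$, let $I$ be dyadic and $t>0$. Consider the dyadic
intervals $I'\subset I$ such that $|F(z_{I'})-F(z_I)|>t$ and $|\Re F|\le1$ in
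$W_{I''}$ for all dyadic $I''$ with $I'\subset I''\subset I$. Their union has
measure at most $Ce^{-t/2}|I|$.
\end{lemma}

\begin{proof}
Take a nonempty finite disjoint family $I_l$ of such intervals. Put
$\gamma(x)=\min_l(|I_l|+|x-x_{I_l}|)$ and consider the region
$|x-x_I|\le|I|$, $\gamma(x)\le y\le2|I|$. Each of its points lies in some $W_{I''}$
with $I_l\subset I''\subset I$ and $|I''|\le y\le2|I''|$. So $|\Re F|\le1$ in the
region, and the function $G=\cos\frac12(F-i\Im F(z_I))$ satisfies there
\[
 \Re G-|\Im G|\ge\tfrac13\cosh\tfrac12\big(\Im F-\Im F(z_I)\big).
\]
The top and the vertical sides of the region lie in $W_I'$, where $|G|\le C$. By
Cauchy's theorem, the integral of $G\,dz$ over the graph of $\gamma$ is $O(|I|)$. As
$|\gamma'|\le1$, on the graph we have $\Re(G\,dz)\ge(\Re G-|\Im G|)\,dx\ge0$. Above
the middle half of $I_l$ the graph lies in $W_{I_l}'$, where
$|\Im F-\Im F(z_I)|\ge t-C$. Thus $e^{t/2}\sum_l|I_l|\le C|I|$.
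\end{proof}

\begin{proof}[Proof of Proposition \ref{max}]
\emph{The exceptional set.}
The constants $C_3$ and then $m_0$ will be chosen below. For $m>m_0$ and
$(I,k)\in\mathcal F_m$, remove from $[0,1)$ all dyadic $I'\subset I$ such that
\[
 |s_k(z_{I'})-s_k(z_I)|>2^{-m/2}\delta\quad\text{and}\quad
 a(I'',k)\le C_3\sigma_m\ \text{ for all }I'\subset I''\subset I .
\]
Apply Lemma \ref{JN} to $(s_k-r_k)/(C_3\sigma_m)$ and $i(s_k+r_k)/(C_3\sigma_m)$. It
shows that we have removed measure at most $C\exp(-c2^{m/2})|I|$. Remove also the
intervals of all pairs from $\mathcal F_{m_0}$. By Lemma \ref{packing}, the total
measure removed is at most
\[
 CE\delta^{-2}\Big(m_04^{m_0}+\sum_mm4^m\exp(-c2^{m/2})\Big)\le CE\delta^{-2}.
\]

\emph{The estimate of $\mu$.}
Let $x$ be a remaining point, let $I_n\ni x$ be the dyadic interval of length
$2^{-n}$, and put $z_n=z_{I_n}$. We prove by induction that all $I_n$ are regular.
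By \eqref{basic}, $\mu(z_0)\le C\sqrt E\le\delta/8$. Suppose that
$I_0,\dots,I_{p-1}$ are regular, and fix $0\le j\le N$.

For $n<p$ let $m(n)$ be the least $m\ge m_0$ for which $(I_n,j)$ is $m$-covered, or
$\infty$ if there is none. The function $m(n)$ is nonincreasing, and $m(n)>m_0$.
Since the pair is not $(m(n)-1)$-large,
\begin{equation}\label{size}
 a(I_n,j)\le2\sigma_{m(n)}\qquad(\sigma_\infty:=0).
\end{equation}
Let $[n_1,n_2]$ be the set of $n<p$ where $m(n)$ takes a given finite value $m$. We
claim that
\begin{equation}\label{claim}
 |s_j(z_{n_2+1})-s_j(z_{n_1})|\le C2^{-m/2}\delta ,
\end{equation}
with $C$ independent of $m_0$. Let $(I,k)\in\mathcal F_m$ cover $(I_{n_1},j)$, and put
$n_*=n_1+\lceil\log_2(Km2^m)\rceil$. Then $|j-k||I_{n_*}|\le2^{-m}$ and
$n_*-n_1\le Cm$. By \eqref{osc} and \eqref{size}, each step from $z_n$ to $z_{n+1}$
with $n\in[n_1,n_2]$ changes $s_j$ by $O(\sigma_m)$. So we may assume that
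$n_*\le n_2$, and it remains to estimate $s_j(z_{n_2})-s_j(z_{n_*})$.

For $n_*\le n\le n_2$, Lemma \ref{change}, applied to $I_{n_*}$, and \eqref{size}
give $a(I_n,k)\le C_3\sigma_m$. This fixes $C_3\ge2$. For $n<n_*$ with
$I_n\subset I$ we have $a(I_n,k)<2\sigma_m$. Indeed, otherwise $(I_n,k)$ would be
covered by a pair $(\tilde I,\tilde k)\in\mathcal F_{m-1}$. Then
\[
 |j-\tilde k||I_{n_*}|\le2^{-m}+K(m-1)/2\le K(m-1),
\]
which contradicts $m(n_*)=m$. As $x$ has not been removed, both $s_k(z_{n_*})$ and
$s_k(z_{n_2})$ lie within $2^{-m/2}\delta$ of $s_k(z_I)$. One more application of
Lemma \ref{change} proves \eqref{claim}.

The steps with $m(n)=\infty$ do not change $s_j$. Summing \eqref{claim} over $m$, we
get
\[
 |s_j(z_p)|\le\delta/8+C2^{-m_0/2}\delta\le\delta/4
\]
if $m_0$ is large. Also $|r_j(z_p)|\le|s_j(z_p)|+a(I_{p-1},j)\le\delta/2$. Thus $I_p$
is regular, and the induction is complete. By \eqref{harnack} and continuity,
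$\mu(x+iy)\le C\delta$ for $0\le y\le1$. Replacing $\delta$ by $\delta/C$, we obtain
the first inequality of the proposition.

\emph{The estimate of $F_j$.}
By \eqref{basic} and \eqref{kolm}, after removing another set of measure
$CE\delta^{-2}$ we have $\Re F_0(x+iy)\le\delta^2$ for $0<y\le1$. The identity
$T_{N0}^{11}=T_{Nj}^{11}T_{j0}^{11}(1-r_js_j)$ and \eqref{lower} show that at these
points
\[
 \Re F_j\le\Re F_0+CE+C\delta^2\le C\delta^2 .
\]
The harmonic function $\Re F_j+CE$ is nonnegative in $D$, so
$|\partial F_j(x+iy)|\le C\delta^2/y$. The definition of $F_j$, the inequality
$\beta_l\le\delta$ and \eqref{grad} also give $|\partial F_j(x+iy)|\le CN^2\delta^2$.
Finally, $|F_j(x+i)|\le CE$. Integrating $C\delta^2\min(N^2,1/y)$ over $0<y<1$, we
obtain $|F_j(x)|\le C\delta^2\log(N+1)$.
\end{proof}

\section{Appendix B. Other rates of growth and the non-critical case}

The proofs of Theorem \ref{main} and of the first assertion of Theorem \ref{sharp}
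used nothing but \eqref{adm}. We have therefore proved the following.

\begin{theorem}\label{general}
Let $\mathcal J$ be admissible on an open interval $\Delta$, with respect to some
scale, with errors $\varepsilon\in l^{2,1}$. Then $\mathcal J$ is in the limit-point
case, and assertions 1--4 of Theorem \ref{main} and assertion 1 of Theorem
\ref{sharp} hold on $\Delta$. In particular, in the setting of Lemma \ref{ansatz},
if the sequence \eqref{errors} belongs to $l^{2,1}$, then
\[
 P_n(\lambda)=\sqrt{\frac{h_n}{\pi k(\lambda)\rho'(\lambda)}}\,
 \big(\sin\phi_n(\lambda)+o(1)\big)\qquad\text{for a.a. }\lambda\in\Delta .
\]
\end{theorem}

\begin{remark}
Take $A_n=n^\alpha$, $V_n=vn^\beta$ and $\theta_n=n^{(\beta-\alpha)/2}$, where
$0\le\beta<\alpha$. Then $h_n=n^{-(\alpha+\beta)/2}$ is a scale exactly when
$\alpha+\beta\le2$, and in this range the sequences \eqref{four} have bounded
variation. For $\beta=0$ we get $k^2=v-\lambda$ if $\alpha<2$, and
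$k^2=v-\frac14-\lambda$ if $\alpha=2$. For $\beta>0$ and $v>0$ we get $k^2=v$ and
$\Delta=\mathbb R$. The choice $\beta=\alpha-1$, $1\le\alpha\le\frac32$, covers the
matrices of \cite{Y} with such growth and with absolutely continuous spectrum, up
to the change $\lambda\mapsto-\lambda$.
\end{remark}

\begin{remark}
Let the entries $a_n^0,b_n^0$ satisfy the conditions of \cite{AG}: the sequences
$1/a_n^0$, $a_{n-1}^0/a_n^0$ and $b_n^0/a_n^0$ have bounded variation and tend to
$0$, $1$ and $2d\in(-2,2)$, and $\sum1/a_n^0=\infty$. Take $A_n=a_n^0$, $\theta_n=1$
and $V_n=a_{n-1}^0+a_n^0+b_n^0$. Then $h_n=1/a_n^0$, $k^2=1-d^2$ and
$\Delta=\mathbb R$. The Titchmarsh--Weyl formula thus holds a.e. for the entries
$a_n^0+p_n>0$, $b_n^0+q_n$ whenever $\{(|p_n|+|q_n|)/a_n^0\}\in l^{2,1}$. This
condition is again necessary for every majorant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} N. I. Akhiezer, The classical moment problem and some related
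questions in analysis, {\it Oliver \& Boyd, Edinburgh}, 1965.

\bibitem{AG} A. I. Aptekarev, J. S. Geronimo, Measures for orthogonal polynomials
with unbounded recurrence coefficients, {\it J. Approx. Theory} 207, 2016, 339--347.

\bibitem{BD} R. Bessonov, S. Denisov, Zero sets, entropy, and pointwise asymptotics
of orthogonal polynomials, {\it J. Funct. Anal.} 280, 2021, 109002.

\bibitem{C} L. Carleson, On convergence and growth of partial sums of Fourier
series, {\it Acta Math.} 116, 1966, 135--157.

\bibitem{CK} M. Christ, A. Kiselev, WKB asymptotic behavior of almost all
generalized eigenfunctions for one-dimensional Schr\"odinger operators with slowly
decaying potentials, {\it J. Funct. Anal.} 179, 2001, 426--447.

\bibitem{DK} P. Deift, R. Killip, On the absolutely continuous spectrum of
one-dimensional Schr\"odinger operators with square summable potentials,
{\it Comm. Math. Phys.} 203, 1999, 341--347.

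\bibitem{D} S. A. Denisov, Pointwise behavior of SU(1,1) nonlinear Fourier
transform, arXiv:2605.25108.

\bibitem{G} J. B. Garnett, Bounded analytic functions, {\it Academic Press, New
York}, 1981.

\bibitem{HL} W. A. Harris, D. A. Lutz, Asymptotic integration of adiabatic
oscillators, {\it J. Math. Anal. Appl.} 51, 1975, 76--93.

\bibitem{JNS} J. Janas, S. Naboko, E. Sheronova, Asymptotic behavior of generalized
eigenvectors of Jacobi matrices in the critical (``double root'') case,
{\it Z. Anal. Anwend.} 28(4), 2009, 411--430.

\bibitem{KLS} A. Kiselev, Y. Last, B. Simon, Modified Pr\"ufer and EFGP transforms
and the spectral analysis of one-dimensional Schr\"odinger operators,
{\it Comm. Math. Phys.} 194, 1998, 1--45.

\bibitem{LS} Y. Last, B. Simon, Eigenfunctions, transfer matrices, and absolutely
continuous spectrum of one-dimensional Schr\"odinger operators,
{\it Invent. Math.} 135, 1999, 329--367.

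\bibitem{MTT} C. Muscalu, T. Tao, C. Thiele, A Carleson theorem for a Cantor group
model of the scattering transform, {\it Nonlinearity} 16, 2003, 219--246.

\bibitem{NS} S. N. Naboko, S. A. Simonov, Titchmarsh--Weyl formula for the spectral
density of a class of Jacobi matrices in the critical case,
{\it Funct. Anal. Appl.} 55(2), 2021, 94--112.

\bibitem{P} A. Poltoratski, A maximal estimate for the non-linear Fourier transform,
arXiv:2608.24606.

\bibitem{SVW} C. Shubin, R. Vakilian, T. Wolff, Some harmonic analysis questions
suggested by Anderson--Bernoulli models, {\it Geom. Funct. Anal.} 8, 1998, 932--964.

\bibitem{ST1} G. \'Swiderski, B. Trojan, Orthogonal polynomials with periodically
modulated recurrence coefficients in the Jordan block case, arXiv:2008.07296.

\bibitem{ST2} G. \'Swiderski, B. Trojan, Orthogonal polynomials with periodically
modulated recurrence coefficients in the Jordan block case II, arXiv:2107.11154.

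\bibitem{ST3} G. \'Swiderski, B. Trojan, Asymptotic zeros' distribution of orthogonal
polynomials with unbounded recurrence coefficients, arXiv:2311.04853.

\bibitem{Y} D. R. Yafaev, Spectral theory of Jacobi operators with increasing
coefficients. The critical case, arXiv:2305.19680.

\end{thebibliography}
\end{document}
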